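\documentclass{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}

\title{Full regularity in dimension three for one-phase Bernoulli problems with discontinuous weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We consider minimizers of the one-phase Bernoulli functional with a weight that jumps across a smooth interface. We prove that in $\R^3$ every minimizing cone is flat, whatever the size of the jump. This settles a question left open by Ferreri and Velichkov. As a consequence, free boundaries are $C^{1,\beta}$ in dimension $N=3$, singular points are isolated for $N=4$, and the singular set has dimension at most $N-4$ for $N>4$. We also prove, in every dimension, that the interface carries no singular points when the ratio of the two weights is large.\\

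\noindent{\footnotesize \textbf{AMS-Subject Classification} 35R35}.

\tableofcontents

\section{Introduction}
This paper concerns the nonnegative minimizers, for given boundary values, of
\[
J_Q(u)=\int_{B_1}|Du|^2+Q(x)1_{\{u>0\}}\,dx,\qquad Q=Q_11_E+Q_21_{\R^N\setminus E}.
\]
We assume that $\partial E$ is a $C^{1,\alpha}$ hypersurface, that $Q_1,Q_2\in C^{0,\alpha}(\R^N)$ lie between two positive constants, and that $Q_1\ne Q_2$ at every point of $\partial E$. Blow-ups on the interface lead to the model case
\begin{equation}\label{e:model}
E=\{x_N>0\},\qquad 0<Q_1<Q_2\ \text{ constants}.
\end{equation}
A \emph{minimizing cone} is a nonzero $1$-homogeneous minimizer in the case \eqref{e:model}. It is \emph{flat} if it is a multiple of $x_N^+$.

Ferreri and Velichkov \cite{FV} proved an epsilon-regularity theorem on $\partial E$, building on work of Chang-Lara and Savin \cite{CLS}. They deduced that the singular set has dimension at most $N-N^{**}$, where $N^{**}$ is the first dimension with a singular homogeneous minimizer for $E=\{x_N>0\}$ and some positive constants $Q_1,Q_2$. They showed that $N^{**}\ge3$, and left open whether singular cones exist in $\R^3$ \cite[Remark 1.5]{FV}. We prove the following results.

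\begin{theorem}[Cones in dimension three]\label{t:cones}
For all constants $0<Q_1<Q_2$, every minimizing cone in $\R^3$ is flat.
\end{theorem}

\begin{theorem}[Regularity of the free boundary]\label{t:reg}
We have $N^{**}\ge4$. Thus, if $Q$ is as above and $u$ minimizes $J_Q$ in $B_1$, then $\partial\{u>0\}\cap B_1$ is a $C^{1,\beta}$ hypersurface, for some $\beta>0$, outside a relatively closed set $\mathrm{Sing}(u)$ such that:
\begin{enumerate}
\item[\rm(1)] if $N=3$, then $\mathrm{Sing}(u)=\emptyset$, and the free boundary is tangent to $\partial E$ wherever the two meet;
\item[\rm(2)] if $N=4$, then $\mathrm{Sing}(u)$ is locally finite;
\item[\rm(3)] if $N>4$, then $\mathrm{Sing}(u)$ has Hausdorff dimension at most $N-4$.
\end{enumerate}
\end{theorem}

Let $N^*$ denote the critical dimension for a constant weight. Caffarelli, Jerison and Kenig \cite{CJK} proved $N^*\ge4$, Jerison and Savin \cite{JS} proved $N^*\ge5$, and De Silva and Jerison \cite{DJ} proved $N^*\le7$. The recent preprint \cite{OAI} gives $N^*=7$. For large jumps we recover the bound of the constant weight problem in every dimension.

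\begin{theorem}[Large jumps]\label{t:large}
For every $N\ge2$ there is a constant $K_N$ such that, if $Q_2\ge K_NQ_1$, every minimizing cone in $\R^N$ is flat.

Consequently, suppose that $\max\{Q_1/Q_2,Q_2/Q_1\}\ge K_N$ on $\partial E$ and that $u$ minimizes $J_Q$ in $B_1$. Then $\mathrm{Sing}(u)\cap\partial E=\emptyset$. The set $\mathrm{Sing}(u)$ is empty if $N<N^*$, and has dimension at most $N-N^*$ otherwise.
\end{theorem}

\begin{remark}[On the value of $N^{**}$]
We do not determine $N^{**}$. We now have $4\le N^{**}\le N^*\le 7$, and it remains open whether $N^{**}=N^*$. By Theorem \ref{t:large}, a singular cone in dimension $4$, $5$ or $6$ would have $Q_2/Q_1$ bounded by a universal constant. The proof of Theorem \ref{t:cones} relies on the link of the cone being a surface.
\end{remark}

\begin{remark}[On the role of the interface]
The free boundary sticks to $\partial E$, and stability is available only for test functions that vanish on the contact set. This excludes the test function of \cite{CJK}, which is constant on the sphere. It also excludes the functions of $D^2u$ used in \cite{JS,OAI}, since $D^2u$ is in general unbounded where the free boundary leaves $\partial E$. Our test functions depend only on $Du$.
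\end{remark}

\subsection*{Outline of the proofs and plan of the paper}
Suppose that $u$ is a nonflat minimizing cone in $\R^3$. We work on its link $\Omega\subset S^2$ and use that $Du$ parametrizes a branched minimal surface; for a constant weight see \cite{NP,HKM}. The argument is organized around two numbers: $q=\sqrt{Q_2/Q_1}$, and the area $2\pi z$ of $S^2\setminus\Omega$.
\begin{itemize}
\item In Section \ref{s:prelim} we describe the zero set and state the stability inequality.
\item In Section \ref{s:first} we test stability with the distance of $Du$ from the ray $\R_+e_3$. This shows that $\Omega$ is a disk. We call $2\pi R$ the value of the stability form on this function.
\item In Section \ref{s:upper} we bound $R$ from above in terms of $z$ and $q$.
\item In Section \ref{s:lower} we bound $R$ from below, using a horizontal derivative of $u$ as a second test function.
\item In Section \ref{s:main} we check that these bounds are incompatible, and prove Theorems \ref{t:cones} and \ref{t:reg}.
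\end{itemize}
Section \ref{s:large} contains the proof of Theorem \ref{t:large} and is independent of Sections \ref{s:first}--\ref{s:main}.

\section{Preliminaries}\label{s:prelim}
We use the following results from \cite[Theorems 1.1 and 1.2, Section 8]{FV}.

\begin{proposition}[\cite{FV}]\label{p:FV}
Let $u$ minimize $J_Q$ in $B_1$. Then $u$ is locally Lipschitz. Up to a rotation and a relabeling of the weights, its blow-ups at a free boundary point $x_0\in\partial E$ are minimizing cones for the constants $Q_1(x_0)<Q_2(x_0)$. If one of them is a half-space solution, then it equals $\gamma x_N^+$ with $Q_1(x_0)\le\gamma^2\le Q_2(x_0)$, and the free boundary is $C^{1,\beta}$ near $x_0$. The singular set is empty if $N<N^{**}$, locally finite if $N=N^{**}$, and of dimension at most $N-N^{**}$ if $N>N^{**}$. Moreover, $N^{**}\ge3$.
\end{proposition}

We also need the inequality of Carleman and Beckenbach--Rad\'o \cite{Car,BR}. If $\lambda$ is subharmonic on a simply connected planar domain and $U$ is a relatively compact open subset with piecewise smooth boundary, then
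\begin{equation}\label{e:carleman}
\Big(\int_{\partial U}e^\lambda\Big)^2\ge4\pi\int_Ue^{2\lambda}.
\end{equation}
(If $U$ is not a disk, fill its holes and sum over the components.)

\subsection{The link of a nonflat cone}
From now until the end of Section \ref{s:main}, $u$ is a nonflat minimizing cone in $\R^3$, normalized so that $Q_1=1$ and $Q_2=q^2>1$. The symbols $g,\nabla,\Delta$ refer to the round sphere $S^2$. Integrals without a specified domain are over
\[
\Omega:=\{u>0\}\cap S^2 .
\]
By Proposition \ref{p:FV} and homogeneity, only the origin can be singular. So $\Omega$ is a $C^{1,\beta}$ open set, $u\in C^{1,\beta}(\overline\Omega)$, and $-\Delta u=2u$ in $\Omega$.

Each component of $\Omega$ has first Dirichlet eigenvalue $2$, hence area at least $2\pi$ by the Faber--Krahn inequality. Since the complement has interior points, $\Omega$ is connected. It is not a hemisphere, because $u$ is not flat. Therefore $u$ is not linear on any open subset of $\Omega$. By strict monotonicity of the eigenvalue, $\Omega$ neither contains nor is contained in an open hemisphere.

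Let $\nu$ be the inner normal of $\Omega$ in $S^2$, and let $\Gamma_+,\Gamma_-,\Gamma_0$ be the parts of $\partial\Omega$ in $\{x_3>0\}$, $\{x_3<0\}$, $\{x_3=0\}$. Let $Z=S^2\setminus\Omega$, let $Z_\pm$ be the interior of $Z\cap\{\pm x_3>0\}$, and let $T=Z\cap\{x_3=0\}$. On $\overline\Omega$ set
\[
Y=Du=ux+\nabla u,\qquad P=|Y|>0,\qquad \theta=Y/P,\qquad n=\theta\cdot x=u/P\in[0,1].
\]
On $\partial\Omega$ we have $\theta=\nu$ and
\[
P=1\ \text{ on }\Gamma_+,\qquad P=q\ \text{ on }\Gamma_-,\qquad \theta=e_3\ \text{ and }\ 1\le P\le q\ \text{ on }\Gamma_0 .
\]
The eigenvalues of $D^2u$ are $0,\pm\kappa$, and $\kappa>0$ almost everywhere. Thus
\[
\Delta Y=0,\qquad \nabla Y_i\cdot\nabla Y_j=\kappa^2(\delta_{ij}-x_ix_j).
\]
Define $\mu=\kappa^2(1+n^2)$ and $\eta=2\kappa^2n^2/P^2$. Direct computation gives
\begin{equation}\label{e:identities}
\Delta P^2=4\kappa^2,\quad |\nabla P|^2=\kappa^2(1-n^2),\quad P\Delta P=\mu,\quad \Delta\log P=\eta,\quad -\diverg(P^2\nabla\theta)=\mu\theta .
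\end{equation}
The curves $\Gamma_\pm$ are smooth \cite{AC}. Let $H$ be their geodesic curvature, positive where $Z$ is convex. Since $P$ is locally constant on them, $\partial_\nu Y=-HY$, that is,
\[
\partial_\nu P=-HP,\qquad\partial_\nu\theta=0\qquad\text{on }\Gamma_\pm .
\]
On any open arc contained in $\Gamma_0$, the function $u$ extends by odd reflection and $\partial_\nu P=0$. By the maximum principle and Hopf's lemma, $P\le q$ in $\Omega$ and $H>0$ on $\Gamma_-$.

\begin{lemma}\label{l:GB}
In local conformal coordinates $w$ that flatten $\partial\Omega$, write $P^2g=e^{2\lambda}|dw|^2$. Then the even reflection of $\lambda$ is $C^1$. Moreover,
\[
\int\eta=|\Omega|-2\pi\chi(\Omega).
\]
\end{lemma}
\begin{proof}
Write $g=e^{2\lambda_0}|dw|^2$. By Kellogg's theorem, $\lambda_0$ is $C^{0,\beta}$ up to the boundary, with gradient $O(d^{\beta-1})$ at distance $d$ from it. Reflect $\lambda_0$ evenly and $u$ oddly. Then $\Delta_wu=-2e^{2\lambda_0}u$ across the boundary, so $u$ is $C^{2,\beta}$ in these coordinates. Hence
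\[
e^{2\lambda}=|\nabla_wu|^2+e^{2\lambda_0}u^2
\]
is even and $C^1$.

Off the boundary, $-\Delta_w\lambda=(1-\eta)e^{2\lambda_0}$. Since $\eta\ge0$ and $\lambda\in C^1$, the function $\eta$ is integrable, and the equation holds across the boundary in the sense of distributions. The Gauss--Bonnet theorem on the double of $\Omega$ gives the formula.
\end{proof}

\begin{lemma}\label{l:convex}
The set $Z_-$ has finitely many components $C_1,\dots,C_m$, and they are convex. The set $T$ is the disjoint union of the sets $T_j=\overline{C_j}\cap\{x_3=0\}$. Each $T_j$ is empty, a point, or an arc of length less than $\pi$. The number $M:=\int\mu$ is finite, and
\begin{equation}\label{e:M}
2M=(q^2-1)\big(2\pi m-|Z_-|\big)+\int\eta+\int P^2\eta .
\end{equation}
\end{lemma}
\begin{proof}
Near a point of $\Gamma_0$, the set $Z$ lies below a $C^1$ graph tangent to the equator. So every point of $T$ is in the closure of $Z_-$, and every point of $\{x_3\le0\}$ has a neighborhood meeting at most one component of $Z_-$. Hence there are finitely many components, and their closures are disjoint.

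No $C_j$ is the whole lower hemisphere. Central projection therefore maps $C_j$ to a connected planar open set with nonempty, positively curved boundary. Such a set is convex, contains no line, and has connected boundary. This gives the statement on $T_j$. The curve $\partial C_j$ is $C^1$, since $\Gamma_-$ reaches the equator tangentially. By Gauss--Bonnet,
\[
\int_{\Gamma_-}H=2\pi m-|Z_-|.
\]

For small $\eps>0$ let $\phi=(P^2-1-\eps)^+-(1-\eps-P^2)^+$. This function vanishes near $\Gamma_+$. On its support, $\partial\Omega$ consists of arcs of $\Gamma_-$ and of $\Gamma_0$, which meet only at endpoints of the $T_j$. Let $\zeta$ be a logarithmic cutoff vanishing near these finitely many points. Testing $\Delta\log P=\eta$ with $\phi\zeta^2$ gives
\[
\int\zeta^2\big(\phi\eta+2|\nabla P|^21_{\{\phi\ne0\}}\big)+2\int\zeta\phi\,\nabla\zeta\cdot\nabla\log P=(q^2-1-\eps)\int_{\Gamma_-}H\zeta^2 .
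\]
By Young's inequality, $\int\zeta^2|\nabla P|^21_{\{\phi\neq0\}}$ stays bounded as $\zeta\to1$ and $\|\nabla\zeta\|_{L^2}\to0$. So the mixed term tends to zero. Letting $\eps\to0$ and using $P^2\eta+2|\nabla P|^2=2\kappa^2$, we get
\[
2\int\kappa^2=\int\eta+(q^2-1)\int_{\Gamma_-}H .
\]
Since $2\mu=2\kappa^2+P^2\eta$, this is \eqref{e:M}.
\end{proof}

In particular $Y,P,\theta\in H^1(\Omega)$. We also record the divergence theorem on $Z_\pm$: for smooth vector fields $\xi$ tangent to $S^2$,
\begin{equation}\label{e:div}
\int_{Z_-}\diverg\xi=\int_{\Gamma_-}\xi\cdot\nu+\int_T\xi_3,\qquad
\int_{Z_+}\diverg\xi=\int_{\Gamma_+\cup\Gamma_0}\xi\cdot\nu-\int_T\xi_3 .
\end{equation}

\subsection{Stability and balance}
Let $\cV$ be the space of functions in $H^1(\Omega)\cap C(\overline\Omega)$ that vanish on $\Gamma_0$. Define
\[
\cB(\zeta,\zeta')=\int P^2\nabla\zeta\cdot\nabla\zeta'-\mu\zeta\zeta',\qquad
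\cS(\zeta,\zeta')=4\cB(\zeta,\zeta')+\int P^2\zeta\zeta' .
\]

\begin{lemma}\label{l:stab}
For every $\zeta\in\cV$ we have $\cB(\theta_i,\zeta)=0$ for $i=1,2,3$, and $\cS(\zeta,\zeta)\ge0$.
\end{lemma}
\begin{proof}
Replacing $\zeta$ by $(\zeta-\eps)^+-(\zeta+\eps)^-$ and approximating, we may assume that $\zeta$ is smooth and vanishes near $\Gamma_0$. The first claim then follows from \eqref{e:identities} and $\partial_\nu\theta=0$.

The second variation inequality of \cite{CJK} (see also \cite{JS}) reads
\[
\int_{\{u>0\}}|D\phi|^2\ge\int_{\partial\{u>0\}}\frac{H}{|x|}\,\phi^2 .
\]
It holds here for $\phi$ compactly supported away from the closed cone over $\Gamma_0$. Indeed, the corresponding variations move the free boundary only where $Q$ is locally constant. Take $\phi=|x|^{-1/2}P\zeta$, multiplied by a slowly varying cutoff in $\log|x|$. We obtain
\[
\int|\nabla(P\zeta)|^2+\frac14\int P^2\zeta^2\ge\int_{\Gamma_+\cup\Gamma_-}HP^2\zeta^2 .
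\]
Integrating by parts as in \cite{SZ}, with $P\Delta P=\mu$ and $\partial_\nu P=-HP$, gives $\cS(\zeta,\zeta)\ge0$.
\end{proof}

\begin{lemma}\label{l:balance}
The set $T$ is not contained in an open half of the equator. In particular $m\ge2$.
\end{lemma}
\begin{proof}
Let $\xi$ be a rotation field on $S^2$. The field $(|\nabla u|^2-2u^2)\xi-2(\xi\cdot\nabla u)\nabla u$ is divergence free in $\Omega$, so $\int_{\partial\Omega}P^2\,\xi\cdot\nu=0$. Set
\[
\sigma=q^2-1\ \text{ on }T\setminus\Gamma_0,\qquad \sigma=q^2-P^2\ \text{ on }\Gamma_0 .
\]
By \eqref{e:div}, the identity becomes $\int_T\sigma\xi_3=0$. Hence $\int_T\sigma x_1=\int_T\sigma x_2=0$. Since $\sigma\ge0$, it suffices to show that $\sigma$ does not vanish almost everywhere.

Suppose it does. If some $T_j$ had positive length, it would lie in $\Gamma_0$ with $Y=qe_3$ on it. Then $u=qx_3$ nearby by unique continuation, which is excluded. So $T$ is finite.

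Using logarithmic cutoffs, we may then take $\zeta=1/P$ in Lemma \ref{l:stab}, which gives $4\int\eta\le|\Omega|$. By Lemma \ref{l:GB}, $\Omega$ is a disk. If $m\ge1$, then $\partial C_1$ is a closed curve in $\partial\Omega$, so $Z=\overline{C_1}$. If $m=0$, then $Z\subset\{x_3\ge0\}$. In both cases $\Omega$ contains an open hemisphere, a contradiction.
\end{proof}

\section{A test function vanishing on the contact set}\label{s:first}
For $x\in\Omega$ consider the quadratic form on $T_{\theta(x)}S^2$ given by
\[
a(\tau,\tau)=P^2\Big|\sum_i\tau_i\nabla\theta_i\Big|^2=\kappa^2\big(|\tau|^2-(x\cdot\tau)^2\big).
\]
Its eigenvalues are $\kappa^2$ and $\kappa^2n^2$, and its trace is $\mu$.

\begin{lemma}\label{l:stationary}
For every $C^1$ vector field $\xi$ tangent to $S^2$, we have $\int a:(\nabla\xi)(\theta)=0$. In particular $\int\mu\,\theta=0$.
\end{lemma}
\begin{proof}
If $\xi(e_3)=0$, then $\xi_i(\theta)\in\cV$, and the integral equals $\sum_i\cB(\theta_i,\xi_i(\theta))=0$. If $\xi$ is a rotation field, the integrand vanishes because $\nabla\xi$ is antisymmetric. Every field is a sum of two fields of these types. For the last claim, take $\xi$ to be the gradient of a linear function.
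\end{proof}

Let $\varphi\in[0,\pi]$ be the angle between $\theta$ and $e_3$. Define
\[
h=\sin\big(\min\{\varphi,\pi/2\}\big)\in\cV,\qquad R=\frac1{2\pi}\cS(h,h)\ge0 .
\]
Then $\rho:=Ph=\big(Y_1^2+Y_2^2+(Y_3^-)^2\big)^{1/2}$ is the distance of $Y$ from the ray $\R_+e_3$.

\begin{lemma}\label{l:gain}
We have
\begin{equation}\label{e:gain}
2\pi R\le\int\rho^2-2M-2\int_{\{Y_3>0\}}\kappa^2n^2 .
\end{equation}
In particular $2M\le\int P^2$.
\end{lemma}
\begin{proof}
Let $a_1$ and $a_2$ be the values of $a$ on the unit vectors along the meridian and the parallel through $\theta$. Then
\[
-\cB(h,h)=\int(h^2-h'^2)a_1+h^2a_2 .
\]
Apply Lemma \ref{l:stationary} to $\xi=f(\varphi)\partial_\varphi$, where
\[
f=\sin\varphi\cos\varphi+\frac\varphi2\quad\text{for }\varphi\le\frac\pi2,\qquad f=\frac{\pi-\varphi}2\quad\text{for }\varphi\ge\frac\pi2 .
\]
This gives $\int f'a_1+f\cot\varphi\,a_2=0$. Add this identity to the previous one. For $\varphi<\pi/2$ the integrand becomes
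\[
\tfrac12a_1+\big(1+\tfrac\varphi2\cot\varphi\big)a_2\ge\tfrac12\mu+\tfrac12\kappa^2n^2 .
\]
For $\varphi>\pi/2$ it becomes $\frac12a_1+(1+\frac{\pi-\varphi}2\cot\varphi)a_2\ge\frac12\mu$.
\end{proof}

\begin{proposition}\label{p:disk}
The domain $\Omega$ is a disk, and
\begin{equation}\label{e:M2}
2M\ge(q^2-1)\big(|\Omega|+|Z_+|\big)+|\Omega|-2\pi+\int P^2\eta .
\end{equation}
\end{proposition}
\begin{proof}
Since $m\ge2$, we have $2\pi m-|Z_-|\ge|\Omega|+|Z_+|$. By \eqref{e:M} and Lemma \ref{l:GB}, inequality \eqref{e:M2} holds with $2\pi\chi(\Omega)$ in place of $2\pi$. On the other hand, $2M\le q^2|\Omega|$ by Lemma \ref{l:gain}. Thus $2\pi\chi(\Omega)\ge\int P^2\eta>0$.
\end{proof}

We set $z=|Z|/(2\pi)$. Then
\[
|\Omega|=2\pi(2-z),\qquad\int\eta=2\pi(1-z),\qquad 0<z<1 .
\]

\section{Upper bounds for the second variation}\label{s:upper}
We first show that $\eta$ cannot concentrate where $P$ is small.

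\begin{lemma}\label{l:neck}
We have $P^2\ge z$ in $\Omega$. Moreover, for every continuous nondecreasing $\Phi$,
\[
\int\Phi(P)\,\eta\ge4\pi z\int_{\sqrt z}^1\Phi(t)\,\frac{dt}{t^3} .
\]
In particular,
\begin{gather}
\int P^2\eta\ge2\pi z\log\frac1z,\qquad\int P^4\eta\ge2\pi z(1-z),\label{e:moments}\\
\int P^2\log\Big(1+\frac Pq\Big)\eta\ge4\pi z(1-\sqrt z)\log\Big(1+\frac1q\Big).\label{e:moments2}
\end{gather}
\end{lemma}
\begin{proof}
For $t<1$ the set $\{P<t\}$ is relatively compact in $\Omega$. Let $A(t)=\int_{\{P<t\}}\kappa^2$. For regular values $t\in(\min P,1)$, \eqref{e:identities} gives
\[
\int_{\{P=t\}}|\nabla P|=\frac{2A(t)}t,\qquad\int_{\{P<t\}}\eta=\frac{2A(t)}{t^2} .
\]
In particular $A(t)\le\pi(1-z)$.

The metric $\kappa^2g$ is induced by the conformal harmonic map $Y$, so \eqref{e:carleman} applies to it. By the coarea formula and Cauchy--Schwarz,
\[
A'(t)\ge\Big(\int_{\{P=t\}}\kappa\Big)^2\Big/\int_{\{P=t\}}|\nabla P|\ge2\pi t .
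\]
Integrating from $t$ to $1$ gives $A(t)\le\pi(t^2-z)$. Hence $\min P\ge\sqrt z$, and
\[
\int_{\{P<t\}}\eta\le2\pi(1-z/t^2)\qquad\text{for }\sqrt z\le t<1 .
\]
The right-hand side is the distribution function of the measure $4\pi zt^{-3}dt$ on $[\sqrt z,1]$, whose total mass is $\int\eta$. This proves the general inequality, and \eqref{e:moments} follows. For \eqref{e:moments2}, use $\log(1+t/q)\ge t\log(1+1/q)$ for $t\le1$.
\end{proof}

The next estimate is Minkowski's inequality between area and mean width, written for a divergence-free positive tensor. For related determinant inequalities see \cite{Serre}.

\begin{lemma}\label{l:mink}
We have $M\ge4\pi\sqrt{z(1-z)}$.
\end{lemma}
\begin{proof}
The Jacobian of $\theta:\Omega\to S^2$ is $J=\sqrt{\det a}/P^2=\kappa^2n/P^2$, which is positive almost everywhere. Define an integrable nonnegative symmetric tensor on $S^2$ by
\[
b(y)=\sum_{x\in\theta^{-1}(y)}\frac{a(x)}{J(x)} .
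\]
By the area formula and Lemma \ref{l:stationary}, $b$ is divergence free and $\int_{S^2}\tr b=M$. Each summand has determinant $P^4$, and the determinant is superadditive on nonnegative matrices. Hence
\[
\int_{S^2}\det b\ge\int P^4J=\int P^2\kappa^2n\ge\frac12\int P^4\eta\ge\pi z(1-z).
\]

It remains to show that $\int_{S^2}\det b\le M^2/(16\pi)$. By averaging over rotations close to the identity and using Fatou's lemma, we may assume that $b$ is smooth. Since $\tr b$ is orthogonal to linear functions, we can solve $\Delta v+2v=\tr b$. The tensor $b-(\Delta v+v)g+\nabla^2v$ is trace free and divergence free. It corresponds to a holomorphic quadratic differential on $S^2$, so it vanishes. By Bochner's formula and the Poincar\'e inequality,
\[
\int_{S^2}\det b=\int_{S^2}\det(\nabla^2v+vg)=\int_{S^2}v^2-\frac12|\nabla v|^2\le\frac1{4\pi}\Big(\int_{S^2}v\Big)^2=\frac{M^2}{16\pi}.\qedhere
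\]
\end{proof}

We now improve the trivial bound $\int\rho^2\le q^2|\Omega|$.

\begin{lemma}\label{l:mass}
We have
\[
2\pi R\le q^2|\Omega|-2M-2\int P^2\log\Big(1+\frac Pq\Big)\eta-2\Big(1-\frac1q\Big)\big(2\pi-|Z_+|\big).
\]
\end{lemma}
\begin{proof}
Let $\psi=\log(1+u/q)$. Since $|\nabla u|^2\le q^2-u^2$, we have $-\Delta\psi\le1$. On $\partial\Omega$ we have $\psi=0$ and $\partial_\nu\psi=P/q\ge1/q$. As $q^2-\rho^2\ge0$, Green's formula gives
\begin{equation}\label{e:green}
\int(q^2-\rho^2)\ge\int\psi\,\Delta\rho^2+\frac1q\int_{\Gamma_+\cup\Gamma_0}(q^2-\rho^2).
\end{equation}

\emph{The interior term.} We have $\Delta\rho^2=4\kappa^2$ where $Y_3<0$, and $\Delta\rho^2\ge2\kappa^2$ where $Y_3>0$. By concavity, $\psi\ge n^2\log(1+P/q)$. Since $\log(1+P/q)<1$, it follows that almost everywhere
\[
\psi\,\Delta\rho^2+2\kappa^2n^21_{\{Y_3>0\}}\ge4\kappa^2n^2\log(1+P/q)=2P^2\log(1+P/q)\,\eta .
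\]

\emph{The boundary term.} On $\Gamma_+\cup\Gamma_0$,
\[
q^2-\rho^2=q^2-1+(\nu_3^+)^2\ge2(q-1)(1+\nu_3^+).
\]
In the Jordan curve $\partial\Omega$, replace each arc $\Gamma_-\cap\partial C_j$ by the arc $T_j$, which has the same endpoints. The result is a closed curve containing $T$, of length $|\Gamma_+|+|\Gamma_0|+|T|$. A closed curve shorter than $2\pi$ lies in an open hemisphere. By Lemma \ref{l:balance}, this length is therefore at least $2\pi$.

Next apply \eqref{e:div} on $Z_+$ to $\xi=\nabla\log(1+x_3)$, which has divergence $-1$. This gives
\[
|T|=|Z_+|+\int_{\Gamma_+\cup\Gamma_0}\frac{\nu_3}{1+x_3} .
\]
Hence $\int_{\Gamma_+\cup\Gamma_0}(1+\nu_3^+)\ge2\pi-|Z_+|$. Inserting both estimates in \eqref{e:green} and using \eqref{e:gain} proves the lemma.
\end{proof}

The last ingredient uses minimality rather than stability.

\begin{lemma}\label{l:min}
We have $\int P^2\le8\pi q^2\sqrt{z/3}$.
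\end{lemma}
\begin{proof}
Let $f(t)=t^2/(q+t)$. Testing $-\Delta u=2u$ with $f(u)$ and using $|\nabla u|^2\le q^2-u^2$, we get
\[
0\le\int f'(u)(q^2-u^2)-2uf(u)=\int u(2q-3u).
\]
Thus $\int P^2=3\int u^2\le2q\int u$.

Let $c_j$ be the squared $L^2(S^2)$ norm of the projection of $u$ onto spherical harmonics of degree $j$. The identity $\int|\nabla u|^2=2\int u^2$ reads $\sum_{j\ge2}(j-1)(j+2)c_j=2c_0$. Replacing $u$ in $B_1$ by its harmonic extension lowers the Dirichlet energy by $\frac13\sum_j(j-1)^2c_j$. It raises the volume term by at most $\frac13q^2|Z|$. Since $4(j-1)\ge j+2$ for $j\ge2$, minimality gives
\[
2\pi q^2z\ge\sum_j(j-1)^2c_j\ge\frac32c_0=\frac3{8\pi}\Big(\int u\Big)^2\ge\frac3{32\pi q^2}\Big(\int P^2\Big)^2 .\qedhere
\]
\end{proof}

To summarize these estimates, define
\begin{align*}
U_1(z,q)&=\frac2q-1-z\log\frac1z-4z(1-\sqrt z)\log\Big(1+\frac1q\Big),\\
U_2(z,q)&=q^2(2-z)-4\sqrt{z(1-z)}-2(1-z)\Big(1-\frac1q\Big)-4z(1-\sqrt z)\log\Big(1+\frac1q\Big).
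\end{align*}

\begin{proposition}\label{p:upper}
We have $0\le R\le\min\{U_1(z,q),U_2(z,q)\}$. Moreover,
\begin{equation}\label{e:smallz}
q^4\ge3(1-z),\qquad q^2\Big(2-z-4\sqrt{z/3}\Big)\le1-z\log\frac1z .
\end{equation}
\end{proposition}
\begin{proof}
Start from Lemma \ref{l:mass} and \eqref{e:moments2}. For $U_1$, use \eqref{e:M2}, \eqref{e:moments} and $q^2-1\ge2(1-1/q)$. For $U_2$, use Lemma \ref{l:mink} and $|Z_+|\le2\pi z$.

Lemmas \ref{l:gain} and \ref{l:min} give $2M\le8\pi q^2\sqrt{z/3}$. Combining this with Lemma \ref{l:mink} gives the first inequality in \eqref{e:smallz}. Combining it with \eqref{e:M2} and \eqref{e:moments} gives the second.
\end{proof}

\section{A lower bound for the second variation}\label{s:lower}
Set
\[
p=1-\frac z2=\frac{|\Omega|}{4\pi},\qquad k=\frac{2q}{q+\sqrt z} .
\]
When $kp<1$, set also
\[
L=\frac1k\log\frac1{1-kp},\qquad V(z,q)=pz\Big(\frac2L-1\Big)^2 .
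\]

\begin{proposition}\label{p:lower}
If $kp<1$ and $L<2$, then $R\ge V(z,q)$.
\end{proposition}

We need a relative isoperimetric inequality of Alexandrov--Bol type. Its proof follows the level set method of \cite{Bandle}; see also \cite{Top} for a closely related inequality.

\begin{lemma}\label{l:bol}
Let $W\subset\overline\Omega$ be the disk bounded by a smooth simple closed curve $\gamma\subset\Omega$. Alternatively, let $W$ be one side of a smooth crosscut $\gamma$ that meets $\Gamma_+\cup\Gamma_-$ transversally at both ends. Then
\[
\Big(\int_\gamma P\Big)^2\ge\big(2\pi-k|W|\big)\int_WP^2 .
\]
\end{lemma}
\begin{proof}
Solve $-\Delta G=1$ in $W$, with $G=0$ on $\gamma$ and $\partial_\nu G=0$ on $W\cap\partial\Omega$. In the case of a crosscut, double $W$ across $\partial\Omega$. By Lemma \ref{l:GB}, the logarithm of the conformal factor of $e^{-2G}P^2g$ is subharmonic on the resulting disk, because $\eta\ge0$. Put
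\[
A(t)=|\{G>t\}|,\qquad B(t)=\int_{\{G>t\}}P^2,\qquad C(t)=\int_{\{G>t\}}e^{-2G}P^2 .
\]
These functions are absolutely continuous, since $\nabla G\ne0$ almost everywhere. In both cases, \eqref{e:carleman} and Cauchy--Schwarz give, for almost every $t$,
\[
2\pi C(t)\le\Big(\int_{\{G=t\}}e^{-G}P\Big)^2\le-C'(t)\int_{\{G=t\}}|\nabla G|=-A(t)C'(t).
\]
Likewise $2\pi C(0)\le(\int_\gamma P)^2$. Since $B'=e^{2t}C'$, we get $(2\pi e^{2t}C)'\le(2\pi-2A)B'$.

Now integrate, and regard $B$ as a function of $A\in[0,|W|]$. Its derivative $\omega=dB/dA$ lies in $[z,q^2]$ by Lemma \ref{l:neck}. Therefore
\[
\Big(\int_\gamma P\Big)^2\ge\int_0^{|W|}(2\pi-2A)\,\omega\,dA=(2\pi-k|W|)\int_WP^2-\int_0^{|W|}(2A-k|W|)\,\omega\,dA .
\]
The last integral is at most $\frac14|W|^2\big(q^2(2-k)^2-zk^2\big)$, which is zero by the choice of $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lower}]
For a horizontal unit vector $e$, the function $\theta\cdot e$ belongs to $\cV$. It is not identically zero: otherwise $u$ would be a homogeneous function of two variables, and hence linear.

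\medskip\noindent{\bf Step 1. Choice of the direction.}
We use a topological median, in the spirit of \cite{Aarnes}. Call a compact connected set $K\subset\overline\Omega$ \emph{central} if every component of $\overline\Omega\setminus K$ has area less than $|\Omega|/2$.

Any two central sets intersect. Indeed, if $K_1$ and $K_2$ were disjoint, then the component of $\overline\Omega\setminus K_1$ containing $K_2$ and the component of $\overline\Omega\setminus K_2$ containing $K_1$ would cover $\overline\Omega$.

Hence the set of $e\in S^1$ for which $\{\theta\cdot e>0\}$ contains a central set is open and disjoint from its antipodal image. Since $S^1$ is connected, we can fix $e$ such that, for $X=\theta\cdot e$, neither $\{X>0\}$ nor $\{X<0\}$ contains a central set. By Lemma \ref{l:stationary},
\[
F:=\int X^+\mu=\int X^-\mu>0 .
\]

\medskip\noindent{\bf Step 2. Size of $X$.}
We claim that
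\begin{equation}\label{e:sizeX}
\int P^2|X|\le2LF,\qquad\int P^2X^2\le\frac{2L^2F^2}{\pi pz} .
\end{equation}
Let $D$ be a component of $\{X\ne0\}$ in $\overline\Omega$, say with $X>0$, and let $F_D=\int_D|X|\mu$. For $0<t<\max_DX$, the compact set $K_t=D\cap\{X\ge t\}$ lies in a compact connected subset of $D$, which is not central. So $\overline\Omega\setminus K_t$ has a component of area at least $|\Omega|/2$, and this component is unique. Let $W_t$ be its complement in $\overline\Omega$, and let $W_t=\emptyset$ for $t\ge\max_D X$. The sets $W_t$ decrease in $t$, and $K_t\subset W_t$ for $t<\max_DX$. Put
\[
A(t)=|W_t|\le2\pi p,\qquad B(t)=\int_{W_t}P^2\ge zA(t).
\]

The set $K_t$ does not meet $\Gamma_0$. For almost every $t$, the level set $D\cap\{X=t\}$ therefore consists of finitely many smooth closed curves and transversal crosscuts. Each closed curve bounds a disk contained in $K_t$. Indeed, $PX$ is harmonic and hence positive in that disk, so $X\ge t$ there by \eqref{e:identities} and the minimum principle. Thus $W_t$ is a disjoint union of sets as in Lemma \ref{l:bol}. Let $\gamma_t$ be its relative boundary.

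The divergence theorem on $K_t$ gives $\int_{\gamma_t}P^2|\nabla X|\le F_D$. Summing Lemma \ref{l:bol} over the components of $W_t$, we obtain for almost every $t$
\[
(2\pi-kA)B\le\Big(\int_{\gamma_t}P\Big)^2\le\int_{\gamma_t}P^2|\nabla X|\int_{\gamma_t}\frac1{|\nabla X|}\le-F_DA' .
\]
Integrating and using the convexity of $A\mapsto-\log(2\pi-kA)$,
\[
\int_t^\infty B\le\frac{F_D}k\log\frac{2\pi}{2\pi-kA(t)}\le LF_D\frac{A(t)}{2\pi p} .
\]
It follows that $\int_DP^2|X|\le\int_0^\infty B\le LF_D$, and that
\[
\int_DP^2X^2\le2\int_0^\infty\!\!\int_t^\infty B\le\frac{LF_D}{\pi p}\int_0^\infty A\le\frac{L^2F_D^2}{\pi pz} .
\]
Since $F_D\le F$ and $\sum_DF_D=2F$, this proves \eqref{e:sizeX}.

\medskip\noindent{\bf Step 3. Interaction of $|X|$ and $h$.}
By Lemma \ref{l:stab}, $\cB(|X|,|X|)=\cB(X,X)=0$. Testing the equation for $X$ with $\zeta X/\sqrt{X^2+\eps}$ and letting $\eps\to0$ shows that
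\[
\cB(|X|,\zeta)\le0\qquad\text{for all }0\le\zeta\in\cV .
\]
Take $\zeta=h-\frac12(1-\theta_3)$, which is nonnegative and belongs to $\cV$. Since $\cB(\theta_3,|X|)=0$, we get
\[
\cB(|X|,h)\le\tfrac12\cB(|X|,1)=-F .
\]
With \eqref{e:sizeX} and $h\le1$, this gives
\[
\cS(|X|,h)\le-2(2-L)F<0,\qquad\cS(|X|,|X|)\le\frac{2L^2F^2}{\pi pz} .
\]
The Cauchy--Schwarz inequality for the nonnegative form $\cS$ yields
\[
4(2-L)^2F^2\le2\pi R\cdot\frac{2L^2F^2}{\pi pz},
\]
which is the claim.
\end{proof}

\section{Regularity in dimension three. Proof of Theorems \ref{t:cones} and \ref{t:reg}}\label{s:main}

\begin{proof}[\bf Proof of Theorem \ref{t:cones}]
We show that no pair $z\in(0,1)$, $q>1$ satisfies both Propositions \ref{p:upper} and \ref{p:lower}. We use the following elementary facts.
\begin{itemize}
\item $U_1$ is decreasing in $q$ and $U_2$ is increasing in $q$.
\item Both are convex in $z$, and $U_1$ is increasing in $z$ on $[1/2,1]$.
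\item $U_1\le2/q-1$, so $R\le1$ and $q\le2$.
\item $kp$ and $L=\sum_{j\ge1}k^{j-1}p^j/j$ increase with $q$ and decrease with $z$. So $V$ decreases with $q$ and increases with $z$ wherever $L<2$.
\end{itemize}
Each numerical value below is a single evaluation of an explicit function.

\medskip\noindent{\bf Case 1: $z\le0.29$.}
By \eqref{e:smallz},
\[
\sqrt{3(1-z)}\,\Big(2-z-4\sqrt{z/3}\Big)\le1-z\log\frac1z .
\]
The left-hand side is decreasing on this interval. It exceeds $1.06$ at $z=0.22$ and $0.68$ at $z=0.29$. The right-hand side is at most $1$, and is less than $0.67$ on $[0.22,0.29]$. This is a contradiction.

\medskip\noindent{\bf Case 2: $0.29\le z\le0.5$.}
We have $U_1(0.29,1.195)<-0.01$ and $U_1(0.5,1.195)<-0.02$. By convexity and $R\ge0$, it follows that $q<1.195$. Then $q^4<2.04$, and \eqref{e:smallz} gives $z>0.32$. But $U_2(0.32,1.195)<-0.02$ and $U_2(0.5,1.195)<-0.37$. So $U_2(z,q)<0$, a contradiction.

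\medskip\noindent{\bf Case 3: $0.5\le z\le0.66$.}
We have
\begin{gather*}
U_1(0.5,1.3)<-0.14,\qquad U_1(0.66,1.3)<-0.01,\\
U_2(0.5,1.3)<-0.02,\qquad U_2(0.66,1.3)<-0.06 .
\end{gather*}
Hence $U_1(z,q)<0$ if $q\ge1.3$, and $U_2(z,q)<0$ if $q\le1.3$. Both contradict $R\ge0$.

\medskip\noindent{\bf Case 4: $z\ge0.66$.}
Choose a row of the table with $z\in[z_0,z_1]$. Here $R_0$ is an upper bound for $\min\{1,\max\{U_2(z_0,1.3),U_2(z_1,1.3)\}\}$.
\[
\begin{array}{c|cc|ccc}
[z_0,z_1]&R_0&V(z_0,1.3)\ge&\bar q&U_1(z_1,1.3)\le&V(z_0,\bar q)\ge\\\hline
{[0.66,0.72]}&0&0.07&1.36&0.054&0.061\\
{[0.72,0.76]}&0.06&0.17&1.42&0.108&0.139\\
{[0.76,0.80]}&0.15&0.27&1.5&0.168&0.198\\
{[0.80,0.85]}&0.30&0.39&1.6&0.249&0.267\\
{[0.85,0.90]}&0.51&0.58&1.8&0.339&0.353\\
{[0.90,0.94]}&0.75&0.82&2&0.415&0.474\\
{[0.94,1]}&1&1.05&2&0.539&0.661
\end{array}
\]
In the first five rows $U_1(z_1,\bar q)<0$, and in the last two $\bar q=2$. So $q\le\bar q$ in every row. At each point $(z_0,\bar q)$ we have $kp<0.84$ and $L<1.46$, so Proposition \ref{p:lower} applies.

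If $q\le1.3$, then
\[
R\le R_0<V(z_0,1.3)\le V(z,q).
\]
If $1.3\le q\le\bar q$, then
\[
R\le U_1(z_1,1.3)<V(z_0,\bar q)\le V(z,q).
\]
Both contradict Proposition \ref{p:lower}. Hence there is no nonflat minimizing cone in $\R^3$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:reg}]
Homogeneous minimizers in $\R^3$ are half-space solutions by Theorem \ref{t:cones} when $Q_1<Q_2$, by reflection when $Q_1>Q_2$, and by \cite{CJK} when $Q_1=Q_2$. Hence $N^{**}\ge4$. All the remaining claims follow from Proposition \ref{p:FV}.
\end{proof}

\section{Large jumps in any dimension. Proof of Theorem \ref{t:large}}\label{s:large}
Let $u$ be a minimizing cone in $\R^N$. Rescaling the weights, assume that $\int_{S^{N-1}}u^2=1$. Then $\int_{S^{N-1}}|\nabla u|^2=N-1$. Since $u$ is subharmonic, $u\le C|x|$, where $C$ denotes dimensional constants.

The first Dirichlet eigenvalue of a hemisphere is $N-1$. So a function on $S^{N-1}$ that vanishes on $\{x_N=0\}$ and has Rayleigh quotient at most $N-1$ has the form $cx_N^++c'x_N^-$. Let $B^\pm=B_{1/2}(\pm e_N/2)$. The cones over these balls are the two open half-spaces. We adapt two estimates from \cite[Section 3]{AC}.

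\medskip\noindent{\bf Step 1. If $Q_2$ is large, then $u$ is flat.}
Let $v$ be harmonic in $B_1(-e_N/2)\setminus\overline{B^-}$, equal to $0$ on $\overline{B^-}$, and equal to $\sup_{B_2}u$ on the outer sphere. Compare $u$ with $\min\{u,v\}$ in $B_1(-e_N/2)$. With the trace inequality, this gives
\[
I:=\int_{B^-}|Du|^2+Q_21_{\{u>0\}}\le2\int_{\partial B^-}u|Dv|\le C\int_{B^-}u+|Du|\le C\big(Q_2^{-1}+Q_2^{-1/2}\big)I .
\]
If $Q_2$ exceeds a dimensional constant, then $I=0$. So $u=0$ in $\{x_N<0\}$, and $u$ is flat.

\medskip\noindent{\bf Step 2. If the average of $u$ on $\partial B^+$ exceeds $C\sqrt{Q_1}$, then $u$ is flat.}
The weight equals $Q_1$ in $B^+$. By \cite[Lemma 3.2]{AC}, a minimizer whose average on $\partial B^+$ exceeds $C\sqrt{Q_1}$ is positive in $B^+$. So $u$ is positive and harmonic in $\{x_N>0\}$.

Green's identity with $x_N$ on the upper hemisphere shows that $u$ has zero integral over the equator. Thus $u=cx_N^++c'x_N^-$ with $c>0$. If $c'>0$, harmonic replacement would lower the energy. So $u$ is flat.

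\medskip\noindent{\bf Step 3. Conclusion.}
Suppose that $u_j$ are normalized nonflat cones with $Q_{2,j}/Q_{1,j}\to\infty$. By Step 1, $Q_{2,j}$ is bounded, so $Q_{1,j}\to0$. By Step 2 and subharmonicity, $u_j\to0$ locally uniformly in $\{x_N>0\}$. Along a subsequence, $u_j$ therefore converges to $c'x_N^-$ with $c'>0$, weakly in $H^1(B_1)$ and strongly in $L^2(B_1)$.

Let $v_j$ be the harmonic replacement of $u_j$ in $B_1$. By minimality,
\[
\int_{B_1}|D(u_j-v_j)|^2\le Q_{1,j}|B_1|+Q_{2,j}\big|\{u_j=0\}\cap B_1\cap\{x_N<0\}\big|\to0 .
\]
Hence $c'x_N^-$ is harmonic in $B_1$, a contradiction. This proves the existence of $K_N$.

Finally, let $Q$ be a variable weight as in the statement. All blow-ups at points of $\partial E$ are flat, so these points are regular by Proposition \ref{p:FV}. Away from $\partial E$ the weight is H\"older continuous, and the classical dimension reduction \cite{Weiss} gives the bounds in terms of $N^*$.\qed

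\end{document}
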